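\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathcal H}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\carea}{c_{\mathrm{area}}}
\newcommand{\bj}{\mathbf j}

\title{Extremal strata for Masur--Veech volumes,\\
Siegel--Veech constants and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

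\begin{abstract}
Eskin and Zorich predicted from numerical data that, in each genus,
their asymptotic formula for Masur--Veech volumes is most accurate for
the principal stratum of Abelian differentials and least accurate for
the minimal stratum. We prove this in every genus. More generally, the
normalized volume, the area Siegel--Veech constant and the sum of
Lyapunov exponents are strictly decreasing functions of the stratum in
the dominance order.
\end{abstract}

\tableofcontents

\section{The prediction, conventions, and main theorem}
\label{sec:statement}

Let $g,n\ge1$, and let $\mu=(m_1,\ldots,m_n)$ be a list of nonnegative
integers with sum $2g-2$. The stratum $\HH(\mu)$ parametrizes Abelian
differentials of genus $g$ with labelled zeros of orders $m_i$. An
entry $0$ stands for a marked regular point. We write $\Vol(\mu)$ for
the Masur--Veech volume of the unit-area locus, normalized as in
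\cite{EZ,CMSZ}, so that
\[
  \Vol(0)=\frac{\pi^2}{3},\qquad
  \Vol(2)=\frac{\pi^4}{120},\qquad
  \Vol(1,1)=\frac{\pi^4}{135}.
\]
Let $\carea(\mu)$ be the area Siegel--Veech constant, and let
$L(\mu)=\lambda_1+\cdots+\lambda_g$ be the sum of the top $g$ Lyapunov
exponents of the Hodge bundle over the Teichm\"uller flow. Throughout,
we work with whole strata. If $\HH(\mu)$ is disconnected, then
$\Vol(\mu)$ is its total volume, and $\carea(\mu)$ and $L(\mu)$ are the
averages over its components weighted by volume.

Set
\[
  v(\mu)=\Vol(\mu)\prod_{i=1}^n(m_i+1),\qquad
  \gamma(\mu)=\frac{\pi^2}{3}\carea(\mu).
\]
These functions are symmetric in the $m_i$ and do not change when an
entry $0$ is added. For the torus, $\gamma(0)=1$. The formula of Eskin,
Kontsevich and Zorich \cite[Theorem 1]{EKZ} reads
\begin{equation}\label{eq:EKZ}
  L(\mu)=\frac1{12}\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}+\gamma(\mu).
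\end{equation}

Using exact values computed with the algorithm of Eskin and Okounkov
\cite{EO}, Eskin and Zorich \cite{EZ} conjectured that $v(\mu)\to4$ and
$\carea(\mu)\to\frac12$ uniformly as $g\to\infty$. Their data also
indicated that, in a fixed genus, the relative error
\[
  \varepsilon(\mu)=\frac{v(\mu)}4-1
\]
is smallest in absolute value for the principal stratum
$\HH(1^{2g-2})$ and largest for the minimal stratum $\HH(2g-2)$; see
also the introduction of \cite{AggVol}. We deduce this extremal
prediction from the following inequalities, proved in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $a\ge0$ and $b\ge a+2$, and consider two strata of the same genus,
\[
  \mu=(a,b,m_3,\ldots,m_n),\qquad
  \nu=(a+1,b-1,m_3,\ldots,m_n).
\]
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $v(\mu)<v(\nu)$;
\item $\carea(\mu)<\carea(\nu)$;
\item $L(\mu)<L(\nu)$.
\end{enumerate}
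\end{theorem}

We call the passage from $\mu$ to $\nu$ a \emph{balancing move}. For
$a=0$ it splits a simple zero off a zero of order $b$.

\begin{theorem}\label{thm:extremal}
For every $g\ge2$ and every partition $\mu$ of $2g-2$,
\begin{align}
  4-\frac6g&<v(2g-2)\le v(\mu)\le v(1^{2g-2})<4,
    \label{eq:extremal-v}\\
  \frac12-\frac1g&<\carea(2g-2)\le\carea(\mu)
    \le\carea(1^{2g-2})<\frac12.
    \label{eq:extremal-c}
\end{align}
Each weak inequality is strict unless its two strata coincide. In
particular, $|\varepsilon(\mu)|$ has its unique minimum at the
principal stratum and its unique maximum at the minimal stratum.
\end{theorem}

The limits conjectured in \cite{EZ} are known. Chen, M\"oller and
Zagier \cite{CMZ} treated the principal strata, Sauvaget \cite{SauMin}
the minimal strata, and Aggarwal \cite{AggVol,AggSV} all strata.
Aggarwal's estimate has the form $|v(\mu)-4|<C/g$ with a very large
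constant $C$. Chen, M\"oller, Sauvaget and Zagier \cite{CMSZ} obtained
\[
  v(\mu)=4-\frac{2\pi^2}{3(2g-2+n)}+O(g^{-2})
\]
for partitions with $n$ positive parts, and Sauvaget \cite{SauExp}
found the expansion to all orders. The displayed formula supports the
prediction in large genus, but it does not compare strata with the same
number of zeros. A balancing inequality for descendant integrals,
obtained from symmetry and log-concavity, is due to Schmitt
\cite{Schmitt}.

Our proof rests on the recursions of \cite{CMSZ}. That $v$ does not
decrease when a zero is split can be read off directly from their
volume recursion. We add two things. First, the coefficients of the
recursions are unimodal, and this makes both $v$ and
$v\cdot(2-\gamma)$ monotone under every balancing move. Second, we
prove bounds for the two extremal strata that hold in every genus.
These bounds fix the sign of $\varepsilon$. They also show that
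$1\le\gamma<2$ on all strata, which is what part (ii) of
Theorem~\ref{thm:main} requires.

\section{The recursions and the two generating series}
\label{sec:quoted}

\subsection{Recursions in two distinguished zeros}

Suppose $n\ge2$ and $m_3,\ldots,m_n>0$, and put $s=m_1+m_2$.

\begin{definition}\label{def:splitting}
A \emph{splitting} $\tau$ of length $k\ge1$ consists of positive
integers $g_1,\ldots,g_k$ with sum $g$ and an ordered decomposition
$\{3,\ldots,n\}=I_1\sqcup\cdots\sqcup I_k$ into possibly empty sets,
such that
\[
  p_i:=2g_i-1-\sum_{j\in I_i}m_j\ge1\qquad(1\le i\le k).
\]
Its \emph{pieces} are the lists
$\mu^i=\bigl(p_i-1,(m_j)_{j\in I_i}\bigr)$. We attach to it
\begin{gather*}
  P_\tau(t)=\prod_{i=1}^k(t+t^2+\cdots+t^{p_i}),\qquad
  \Gamma_\tau=\sum_{i=1}^k\gamma(\mu^i),\\
  W_\tau=\frac{\prod_{i=1}^k(2g_i-1+|I_i|)!\;v(\mu^i)}
              {2^{k-1}\,k\,(2g-3+n)!}>0.
\end{gather*}
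\end{definition}

The splittings and these three quantities depend on $m_1$ and $m_2$
only through $s$. Summing the definition of $p_i$ gives
\begin{equation}\label{eq:sum-p}
  p_1+\cdots+p_k=s+2-k.
\end{equation}
There is exactly one splitting of length one, and its piece is
$(s,m_3,\ldots,m_n)$.

The first formula below is \cite[Theorem 1.2]{CMSZ}. The second is the
companion recursion for area Siegel--Veech constants; see
\cite[Theorem 1.4 and Sections 4 and 10]{CMSZ}. The Hurwitz number
appearing there equals $(k-1)!\,[t^{m_1+1}]P_\tau$, and we have
absorbed the factorial into $W_\tau$.

\begin{theorem}[Chen--M\"oller--Sauvaget--Zagier]\label{thm:CMSZ}
With sums over all splittings,
\begin{align}
  v(\mu)&=\sum_\tau W_\tau\,[t^{m_1+1}]P_\tau(t),
    \label{eq:rec-v}\\
  v(\mu)\gamma(\mu)&=\sum_\tau \Gamma_\tau W_\tau\,
    [t^{m_1+1}]P_\tau(t).
    \label{eq:rec-gamma}
\end{align}
\end{theorem}

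\begin{remark}
Both formulas hold when $m_1=0$. Indeed, $t^k$ divides $P_\tau$, so
only the splitting of length one contributes. The formulas then say
that a marked regular point changes neither $v$ nor $\gamma$.
\end{remark}

\subsection{The minimal and principal strata}

Let $\eta(z)=\sum_{l\ge1}(-1)^{l-1}l^{-z}$ be the Dirichlet eta
function, with $\eta(0)=\frac12$. We treat the two families together,
using the following data.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
 \text{case} & \mu_g & d_j & N & w_r\\ \hline
 \text{minimal} & (2g-2) & (2j-1)! & 2g-1 & N^{r-1}/r!\\
 \text{principal} & (1^{2g-2}) & (4j-3)!! & 4g-2 & \frac1N\binom Nr
\end{array}
\]
In both cases $\mu_1$ means $(0)$. For $j\ge1$ define
\begin{equation}\label{eq:a-beta}
  a_j=2\eta(2j)\,d_j,\qquad
  \beta_j=\zeta(2)\frac{\eta(2j-2)}{\eta(2j)},\qquad
  A(y)=\sum_{j\ge1}a_jy^j.
\end{equation}

The next theorem collects the inversion formulas for the minimal
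strata \cite{SauMin,CMSZ} and for the principal strata \cite{CMZ}.
Those papers write the coefficients in terms of Bernoulli numbers. We
have rescaled the variables, using
$2\eta(2j)=(2\pi)^{2j}|B_{2j}(\frac12)|/(2j)!$, so that all
coefficients are positive.

\begin{theorem}[Sauvaget; Chen--M\"oller--Zagier;
Chen--M\"oller--Sauvaget--Zagier]\label{thm:series}
The following identities of formal power series hold in the minimal and
the principal case, respectively:
\begin{alignat*}{2}
  2e^{A(y)}&=2+\sum_{g\ge1}d_g\,v(\mu_g)\,x^g,
    &\qquad&\text{where } y=xe^{-2A(y)};\\
  (1-A(y))^{-2}&=1+\sum_{g\ge1}d_g\,v(\mu_g)\,x^g,
    &\qquad&\text{where } y=x(1-A(y))^4.
\end{alignat*}
They remain valid modulo $u^2$ when every $a_j$ is replaced by
$a_j(1+u\beta_j)$ and every $v(\mu_g)$ by
$v(\mu_g)\bigl(1+u\gamma(\mu_g)\bigr)$.
\end{theorem}

Fix $g$. For a composition $\bj=(j_1,\ldots,j_r)$ of $g$ into positive
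parts, write $a_\bj=\prod_i a_{j_i}$ and $\beta_\bj=\sum_i\beta_{j_i}$.
Summing over compositions with $r$ parts, put
\[
  T_r=w_r\sum_\bj a_\bj,\qquad
  U_r(z)=w_r\sum_\bj a_\bj(\beta_\bj-z)\qquad(z\in\mathbb R).
\]
Both vanish for $r>g$.

\begin{corollary}\label{cor:alternating}
In either case, for every real $z$,
\begin{align}
  v(\mu_g)&=\frac2{d_g}\sum_{r=1}^g(-1)^{r-1}T_r,
    \label{eq:alt-v}\\
  v(\mu_g)\bigl(\gamma(\mu_g)-z\bigr)
    &=\frac2{d_g}\sum_{r=1}^g(-1)^{r-1}U_r(z).
    \label{eq:alt-gamma}
\end{align}
\end{corollary}

\begin{proof}
By Lagrange inversion, $d_gv(\mu_g)$ equals
\[
  \frac2g[y^{g-1}]A'e^{-NA}=\frac2N[y^g]\bigl(1-e^{-NA}\bigr)
\]
in the minimal case, and
\[
  \frac2g[y^{g-1}]A'(1-A)^{N-1}=\frac2N[y^g]\bigl(1-(1-A)^N\bigr)
\]
in the principal case. Expanding in powers of $A$ gives
\eqref{eq:alt-v}. The coefficient of $u$ in the deformed identity gives
\eqref{eq:alt-gamma} for $z=0$. Subtracting $z$ times \eqref{eq:alt-v}
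gives the general case.
\end{proof}

\section{The balancing lemma}
\label{sec:balancing}

The first lemma is a case of the classical fact that a product of
symmetric unimodal polynomials with nonnegative coefficients is
unimodal; see \cite[Proposition 1]{Stanley}. We include the short
argument.

\begin{lemma}\label{lem:unimodal}
Write $\prod_{i=1}^k(t+\cdots+t^{p_i})=\sum_j e_jt^j$, and let
$C=\frac12\sum_i(p_i+1)$. Then $e_j=e_{2C-j}$, and $e_j\le e_{j+1}$
whenever $j+\frac12\le C$.
\end{lemma}

\begin{proof}
Symmetry holds for each factor and hence for the product. We prove the
inequality by induction on $k$, the case $k=1$ being clear. Let $f_j$
be the coefficients of the product of the first $k-1$ factors, and put
$p=p_k$. Then
\[
  e_{j+1}-e_j=f_j-f_{j-p}.
\]
By induction, $f_j$ is a nonincreasing function of the distance from
$j$ to $C'=C-\frac{p+1}2$. The hypothesis $j+\frac12\le C$ says that
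the midpoint $j-\frac p2$ of the two indices is at most $C'$. Thus $j$
is at least as close to $C'$ as $j-p$ is, and $f_j\ge f_{j-p}$.
\end{proof}

\begin{lemma}\label{lem:balancing}
Let $\mu$ and $\nu$ be as in Theorem~\ref{thm:main}. Then
$v(\mu)<v(\nu)$. If $\gamma\ge1$ on all strata, then also
\begin{equation}\label{eq:second-monotone}
  v(\nu)\bigl(2-\gamma(\nu)\bigr)\le v(\mu)\bigl(2-\gamma(\mu)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Delete any zero entries among $m_3,\ldots,m_n$. The lists $\mu$ and
$\nu$ have the same splittings. For each splitting set
\[
  \delta_\tau=[t^{a+2}]P_\tau-[t^{a+1}]P_\tau.
\]
By \eqref{eq:sum-p}, the centre of symmetry of $P_\tau$ is
$C=\frac12(a+b+2)\ge a+2$. Lemma~\ref{lem:unimodal} therefore gives
$\delta_\tau\ge0$. For the splitting of length one,
$P_\tau=t+\cdots+t^{a+b+1}$ and $\delta_\tau=0$. Subtracting the two
instances of Theorem~\ref{thm:CMSZ}, we obtain
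\begin{align}
  v(\nu)-v(\mu)&=\sum_{\tau:\,k\ge2}\delta_\tau W_\tau,
    \label{eq:diff-v}\\
  v(\nu)\gamma(\nu)-v(\mu)\gamma(\mu)
    &=\sum_{\tau:\,k\ge2}\Gamma_\tau\delta_\tau W_\tau.
    \label{eq:diff-gamma}
\end{align}

To find a positive term, take $k=a+2$, with
\[
  g_i=1,\quad I_i=\varnothing\quad(i<k),\qquad
  g_k=g-a-1,\quad I_k=\{3,\ldots,n\}.
\]
Since $2g-2\ge a+b\ge2a+2$, we have $g_k\ge1$. Moreover $p_i=1$ for
$i<k$, and $p_k=b-a-1\ge1$. So this is a splitting. The lowest term of
$P_\tau$ is $t^{a+2}$, whence $\delta_\tau=1$. This proves
$v(\mu)<v(\nu)$.

If $\gamma\ge1$ on all strata, then $\Gamma_\tau\ge2$ whenever
$k\ge2$. Hence \eqref{eq:diff-gamma} is at least twice
\eqref{eq:diff-v}, which is \eqref{eq:second-monotone}.
\end{proof}

\section{Bounds for the extremal strata in every genus}
\label{sec:bounds}

The series $A$ diverges. Nevertheless, we show that the terms of the
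alternating sums in Corollary~\ref{cor:alternating} decrease, apart
from at most two initial terms, with constants independent of $g$.

\subsection{The coefficients}

For $j\ge1$, the alternating series for $\eta$ gives
\[
  1-4^{-j}<\eta(2j)<1-4^{-j}+9^{-j}<1-4^{-j-1}.
\]
So $\eta(2j)$ increases with $j$, and
\begin{equation}\label{eq:beta-bounds}
  \zeta(2)(1-4^{1-j})<\beta_j<\zeta(2)=1.6449\ldots.
\end{equation}
The values $\eta(2)=\pi^2/12$, $\eta(4)=7\pi^4/720$ and
$\eta(6)=31\pi^6/30240$ give
\[
  \beta_1=1,\qquad\beta_2=\frac{10}7,\qquad\beta_3=\frac{49}{31}.
\]
In particular, $\beta_j\ge10/7$ for $j\ge2$.

For $j\ge2$ define
\[
  \theta_j=\frac j{a_j}\sum_{i=1}^{j-1}a_ia_{j-i},\qquad
  \iota_j=\max_{0<i<j}(\beta_i+\beta_{j-i}-\beta_j),
\]
and set $\theta_1=\iota_1=0$. From the values above,
\begin{equation}\label{eq:iota}
  \iota_2=\frac47,\qquad\iota_3<0.85,\qquad
  \iota_j<\frac{65}{64}\zeta(2)<1.68\quad(j\ge4).
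\end{equation}

\begin{lemma}\label{lem:theta}
For all $j\ge1$ we have
\begin{alignat*}{3}
  \theta_j&<0.48,&\qquad\theta_j\iota_j&<0.63
    &\qquad&\text{in the minimal case},\\
  \theta_j&<0.195,&\qquad\theta_j\iota_j&<0.185
    &\qquad&\text{in the principal case}.
\end{alignat*}
In the minimal case, moreover, $\theta_j<3/(2j)$.
\end{lemma}

\begin{proof}
The first values are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 & a_1 & a_2 & a_3 & \theta_2 & \theta_3\\ \hline
 \text{minimal} & \pi^2/6 & 7\pi^4/60 & 31\pi^6/126 & 10/21 & 147/310\\
 \text{principal} & \pi^2/6 & 7\pi^4/24 & 31\pi^6/16 & 4/21 & 14/93.
\end{array}
\]
Together with \eqref{eq:iota}, they prove the assertions for $j\le3$.

Let $j\ge4$. The ratios $d_{i+1}/d_i$ increase with $i$, so
$d_id_{j-i}\le d_2d_{j-2}$ for $2\le i\le j-2$. We also have
$2a_1<3.29$, $\eta(2j-2)<\eta(2j)$, $a_i<2d_i$ and $a_j>1.99\,d_j$.
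Separating the two end terms of the convolution gives
\[
  \theta_j<j\,\frac{d_{j-1}}{d_j}
   \left(3.29+\frac{4d_2}{1.99}\cdot
     \frac{(j-3)\,d_{j-2}}{d_{j-1}}\right).
\]
For integers $j\ge4$,
\[
  \frac{j-3}{(2j-3)(2j-4)}\le\frac1{20},\qquad
  \frac{j-3}{(4j-7)(4j-9)}\le\frac1{63}.
\]
Indeed, these are equivalent to $(j-4)(4j-18)\ge0$ and
$(j-4)(16j-63)\ge0$.

In the minimal case $d_2=6$, and therefore
\[
  j\theta_j<\frac{3.9\,j^2}{(2j-1)(2j-2)}
   \le\frac{3.9\cdot16}{42}<\frac32.
\]
In particular $\theta_j<0.375$. In the principal case $d_2=15$, and
\[
  \theta_j<\frac{3.8\,j}{(4j-3)(4j-5)}\le\frac{3.8\cdot4}{143}<0.11.
\]
Multiplying these bounds by $1.68$ finishes the proof.
\end{proof}

\subsection{Comparison of consecutive terms}

\begin{lemma}\label{lem:consecutive}
Let $(\theta,\sigma)=(0.48,\,0.63)$ in the minimal case and
$(\theta,\sigma)=(0.39,\,0.37)$ in the principal case. Then
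\begin{alignat}{2}
  T_{r+1}&\le\theta\,T_r&\qquad&(r\ge1),\label{eq:T-decay}\\
  U_{r+1}(z)&\le\theta\,U_r(z)+\sigma\,T_r
    &\qquad&(r\ge2,\ z\le2).\label{eq:U-decay}
\end{alignat}
\end{lemma}

\begin{proof}
We may assume $r<g$. Let $F$ be a symmetric function of the
compositions of $g$ with $r+1$ parts. By symmetry, the weighted average
of each part is $g/(r+1)$. Thus
\begin{equation}\label{eq:size-bias}
  \sum_\bj a_\bj F(\bj)
  =\frac{r+1}{2g}\sum_\bj(j_1+j_2)\,a_\bj F(\bj).
\end{equation}
Group the terms on the right according to the composition
$\bj'=(j_1+j_2,j_3,\ldots,j_{r+1})$, which has $r$ parts. By the
definition of $\theta_j$, the sum of $(j_1+j_2)a_\bj$ over one group is
$\theta_{j_1'}a_{\bj'}$.

In both cases $0<w_{r+1}\le Nw_r/(r+1)$. Taking $F=1$, we obtain
\[
  T_{r+1}\le\frac N{2g}\,w_r\sum_{\bj'}\theta_{j_1'}a_{\bj'}.
\]
Next take $F(\bj)=\beta_\bj-z$. For $r\ge2$ and $z\le2$, both $F(\bj)$
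and $\beta_{\bj'}-z$ are nonnegative, and
$F(\bj)\le\beta_{\bj'}-z+\iota_{j_1'}$. Hence
\[
  U_{r+1}(z)\le\frac N{2g}\,w_r\sum_{\bj'}
    \theta_{j_1'}a_{\bj'}\bigl(\beta_{\bj'}-z+\iota_{j_1'}\bigr).
\]
The factor $N/(2g)$ is less than $1$ in the minimal case and less than
$2$ in the principal case. Lemma~\ref{lem:theta} now gives both
inequalities.
\end{proof}

\subsection{Upper bounds for the principal stratum}

\begin{proposition}\label{prop:principal}
For every $g\ge2$, we have $v(1^{2g-2})<4$ and
$\gamma(1^{2g-2})<\zeta(2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:T-decay}, the alternating sum in \eqref{eq:alt-v} is at
most $T_1=a_g$. Thus $v(1^{2g-2})\le4\eta(2g)<4$.

Write $U_r=U_r(\zeta(2))$. Then $U_1<0$ by \eqref{eq:beta-bounds},
while $U_r\ge0$ for $r\ge2$. Suppose $g\ge3$. A composition of $g$ with
at least two parts has $\beta_\bj\ge17/7$. Hence $U_r\ge0.78\,T_r$ for
$r\ge2$, and \eqref{eq:U-decay} gives
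\[
  U_{r+1}\le\Bigl(0.39+\frac{0.37}{0.78}\Bigr)U_r\le U_r
  \qquad(r\ge2).
\]
Therefore $U_2-U_3+U_4-\cdots\ge0$. This also holds for $g=2$, where
the sum has one term. It follows that the right side of
\eqref{eq:alt-gamma} is negative at $z=\zeta(2)$.
\end{proof}

\subsection{Lower bounds for the minimal stratum}

\begin{proposition}\label{prop:minimal}
For every $g\ge2$,
\[
  v(2g-2)>4-\frac6g,\qquad \gamma(2g-2)>1,\qquad
  \gamma(2g-2)>\zeta(2)\Bigl(1-\frac2g\Bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:rho}
  \rho:=\frac{T_2}{T_1}=\frac{2g-1}{2g}\,\theta_g
   <\frac3{2g}-\frac3{4g^2}.
\end{equation}
By \eqref{eq:T-decay},
\begin{equation}\label{eq:denominator}
  \sum_r(-1)^{r-1}T_r\ge(1-\rho)T_1.
\end{equation}
Since $4^{-g}\le3/(4g^2)$, the first assertion follows:
\[
  v(2g-2)\ge4\eta(2g)(1-\rho)>4(1-4^{-g}-\rho)>4-\frac6g.
\]

For the second assertion we use \eqref{eq:alt-gamma} with $z=1$. If
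$g\ge3$ and $r\ge2$, then $U_r(1)\ge\frac{10}7T_r$. Since
$0.48+0.7\cdot0.63<1$, inequality \eqref{eq:U-decay} shows that
$U_2(1)\ge U_3(1)\ge\cdots\ge0$. This is trivially true for $g=2$ as
well. It remains to prove $U_2(1)<U_1(1)$, for which it suffices that
\begin{equation}\label{eq:first-step}
  \rho\cdot\max_{0<i<g}(\beta_i+\beta_{g-i}-1)<\beta_g-1.
\end{equation}
For $g=2$ this reads $\frac5{14}<\frac37$. For $g=3$ it reads
$\frac{49}{124}\cdot\frac{10}7=\frac{35}{62}<\frac{18}{31}$. For
$g\ge4$, the right side exceeds $0.619$ by \eqref{eq:beta-bounds}. The
left side is less than $\frac{21}{64}\cdot\frac{13}7<0.61$ when $g=4$,
and less than $0.27\cdot2.29<0.619$ when $g\ge5$. This proves
\eqref{eq:first-step}, and hence $\gamma(2g-2)>1$.

For $g\le5$ the third assertion follows from the second, because
$\frac35\zeta(2)<1$. Let $g\ge6$ and write $U_r=U_r(\zeta(2))$. For
$r\ge3$ we have $U_r\ge1.35\,T_r$. Since $0.48+0.63/1.35<1$, it follows
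that $U_3\ge U_4\ge\cdots\ge0$. Using \eqref{eq:beta-bounds},
\eqref{eq:rho} and $4^{1-g}\le3/(4g^2)$, we get
\[
  -\sum_r(-1)^{r-1}U_r\le-U_1+U_2
   \le\zeta(2)\,(4^{1-g}+\rho)\,T_1<\frac{3\zeta(2)}{2g}\,T_1.
\]
Here $\rho<\frac14$, so the sum in \eqref{eq:denominator} exceeds
$\frac34T_1$. Dividing \eqref{eq:alt-gamma} by \eqref{eq:alt-v} gives
$\zeta(2)-\gamma(2g-2)<2\zeta(2)/g$.
\end{proof}

\section{Proof of the three inequalities}
\label{sec:proof}

We use twice the following observation. Every partition $\mu$ of $2g-2$
lies on a chain of balancing moves
\begin{equation}\label{eq:chain}
  (2g-2)\longrightarrow\cdots\longrightarrow\mu
  \longrightarrow\cdots\longrightarrow(1^{2g-2}),
\end{equation}
where entries $0$ may be added or removed. For the second half, split
off simple zeros until no larger zero remains. For the first half, note
that if $\mu$ has two positive entries $c\le d$, then it is obtained by
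a balancing move from the list with $(c-1,d+1)$ in their place.
Repeating this with $d$ the largest entry leads back to $(2g-2)$.

\subsection{Volumes}

Part (i) of Theorem~\ref{thm:main} is the first assertion of
Lemma~\ref{lem:balancing}.

\subsection{Area Siegel--Veech constants}

We first show that $\gamma\ge1$ on all strata, by induction on the
number of entries. With one entry, this is $\gamma(0)=1$ or
Proposition~\ref{prop:minimal}. With $n\ge2$ entries, we may assume
that all are positive. Theorem~\ref{thm:CMSZ} expresses $\gamma(\mu)$
as a convex combination of the numbers $\Gamma_\tau$. Every piece of a
splitting has at most $n-1$ entries, so $\Gamma_\tau\ge1$ by induction.

Consequently \eqref{eq:second-monotone} holds for every balancing move.
Apply it along the second half of \eqref{eq:chain}. By
Proposition~\ref{prop:principal}, every stratum of genus $g\ge2$
satisfies
\[
  v(\mu)\bigl(2-\gamma(\mu)\bigr)
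  \ge v(1^{2g-2})\bigl(2-\gamma(1^{2g-2})\bigr)>0.
\]
So $\gamma(\mu)<2$. For $\mu$ and $\nu$ as in Theorem~\ref{thm:main},
part (i) and \eqref{eq:second-monotone} now give
\[
  2-\gamma(\nu)\le\frac{v(\mu)}{v(\nu)}\bigl(2-\gamma(\mu)\bigr)
   <2-\gamma(\mu).
\]
This proves part (ii).

\subsection{Sums of Lyapunov exponents}

The function
\[
  m\longmapsto\frac{m(m+2)}{m+1}=m+1-\frac1{m+1}
\]
is strictly concave for $m\ge0$. A balancing move therefore increases
the first term of \eqref{eq:EKZ}, and it increases the second by part
(ii). This proves part (iii), and Theorem~\ref{thm:main}
follows.\hfill$\square$

\subsection{The extremal strata}

Applying Theorem~\ref{thm:main} along \eqref{eq:chain} gives the inner
inequalities of \eqref{eq:extremal-v} and \eqref{eq:extremal-c},
together with their equality cases. The outer inequalities are
Propositions~\ref{prop:principal} and \ref{prop:minimal}, since
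$\carea=\gamma/(2\zeta(2))$. Finally, $v(\mu)<4$ gives
$|\varepsilon(\mu)|=1-v(\mu)/4$, which is a strictly decreasing
function of $v(\mu)$. This proves
Theorem~\ref{thm:extremal}.\hfill$\square$

\section{Further consequences and consistency checks}
\label{sec:consequences}

\subsection{Dominance order and a fixed number of zeros}

A partition $\mu$ \emph{dominates} a partition $\nu$ of the same
integer if, for every $i$, the sum of the $i$ largest parts of $\mu$ is
at least the corresponding sum for $\nu$.

\begin{corollary}\label{cor:dominance}
If $\mu\ne\nu$ are partitions of $2g-2$ and $\mu$ dominates $\nu$, then
each of $v$, $\carea$ and $L$ is strictly smaller at $\mu$ than at
$\nu$. Among the strata of genus $g$ with exactly $n$ zeros, each of
the three functions has its unique minimum at $(2g-1-n,1^{n-1})$, and
its unique maximum at the partition whose parts differ by at most one.
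\end{corollary}

\begin{proof}
Balancing moves generate the dominance order; see
\cite[Chapter I, Section 1]{Macdonald}. The two partitions named are,
respectively, the greatest and the least element of that order among
the partitions of $2g-2$ with exactly $n$ positive parts.
\end{proof}

We make no claim about partitions that are incomparable in this order,
or about individual components of disconnected strata.

\subsection{Genus three}

In genus three the dominance order is total. The known values
\cite{EMZ,EKZ} are as follows, and they increase as
Theorem~\ref{thm:main} asserts.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 \mu & (4) & (3,1) & (2,2) & (2,1,1) & (1^4)\\ \hline
 v/\pi^6 & \frac{305}{108864} & \frac{128}{42525} & \frac{17}{5600}
   & \frac1{315} & \frac4{1215}\\
 v & 2.693 & 2.894 & 2.919 & 3.052 & 3.165\\
 \gamma & \frac{1911}{1525} & \frac{21}{16} & \frac{203}{153}
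   & \frac{49}{36} & \frac{39}{28}
\end{array}
\]

These values also test the normalizations of
Section~\ref{sec:quoted}. For the move $(0,4)\to(1,3)$, the splittings
with $\delta_\tau\ne0$ have pieces $(0)$ and $(2)$, in either order.
Formula \eqref{eq:diff-v} gives
\[
  v(3,1)-v(4)=2\cdot\frac{1!\,3!}{2\cdot2\cdot5!}\cdot
    \frac{\pi^2}3\cdot\frac{\pi^4}{40}=\frac{\pi^6}{4800}.
\]
By \eqref{eq:diff-gamma}, the increment of $v\gamma$ is
$\gamma(0)+\gamma(2)=19/9$ times this number. Both agree with the
table.

For $g=3$, the sums in Corollary~\ref{cor:alternating}, divided by
$\pi^6$, are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
 & T_1-T_2+T_3 & U_1(0)-U_2(0)+U_3(0)\\ \hline
 \text{minimal} & \frac{31}{126}-\frac7{72}+\frac{25}{1296}
    =\frac{1525}{9072}
  & \frac7{18}-\frac{17}{72}+\frac{25}{432}=\frac{91}{432}\\
 \text{principal} & \frac{31}{16}-\frac7{16}+\frac1{18}=\frac{14}9
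  & \frac{49}{16}-\frac{17}{16}+\frac16=\frac{13}6.
\end{array}
\]
With $d_3=120$ and $d_3=945$, respectively, these reproduce the first
and last columns of the table.

\section*{Note on sources}
\addcontentsline{toc}{section}{Note on sources}

Formula \eqref{eq:EKZ} and Theorems~\ref{thm:CMSZ} and
\ref{thm:series} are taken from the literature.
Corollary~\ref{cor:alternating} is a formal consequence of
Theorem~\ref{thm:series}, and Lemma~\ref{lem:unimodal} is classical.
Lemma~\ref{lem:balancing}, the estimates of Section~\ref{sec:bounds}
and their consequences are proved here. No large genus asymptotic
theorem is used in the proofs.

\end{document}
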